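\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\aut}{\operatorname{aut}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The asymptotic value of Picker-Chooser fixed graph games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every fixed graph $H$ and every bias of smaller order than the threshold, the value of the $(b:1)$ Picker-Chooser $H$-game on $K_n$ is asymptotically equal to the expected number of copies of $H$ in $G(n,1/(b+1))$. This was previously known up to a constant factor. If $H$ has a unique densest subgraph, for example if it is a clique or a tree, we also determine the value near the threshold, and the leading constant of the threshold bias. The proofs rest on a general theorem, with an optimal error term, which transfers results from random sets to these games.
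\end{abstract}

\section{Introduction} \label{sec:intro}

Waiter-Client games, introduced by Beck~\cite{Beck02} as Picker-Chooser games, are played on a finite set $X$, the \emph{board}, equipped with a family $\cF$ of \emph{winning sets}. In every round of the $(b:1)$ game, Waiter offers $b+1$ elements which were not offered earlier; Client takes one of them and Waiter gets the rest. Play stops when fewer than $b+1$ elements are left. Waiter wants Client's final set to contain many winning sets, and Client wants it to contain few. The number which results from optimal play is the \emph{value} of the game.

Throughout the paper we write $p = 1/(b+1)$, and we let $X(\rho)$ denote the random set which contains each element of $X$ independently with probability $\rho$. Client ends up with about a $p$-fraction of the board, so it is natural to compare his set with $X(p)$. The potential method shows that the value never exceeds the expected number of winning sets in $X(p)$ (see Proposition~\ref{prop:client}). The question is how close to this bound Waiter can get.

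Our main concern is the \emph{$H$-game}, where $H$ is a fixed graph with at least one edge and no isolated vertices. Its board is $E(K_n)$, its winning sets are the copies of $H$, and its value is denoted by $S(H,n,b)$. Let
$$
\mu_H = \binom{n}{v(H)} \frac{v(H)!}{\aut(H)}\, p^{e(H)}
$$
be the expected number of copies of $H$ in $G(n,p)$, and let
$$
m(H) = \max_{J \subseteq H,\ v(J) \geq 1} \frac{e(J)}{v(J)} \,, \qquad
\Phi_H = \min_{J \subseteq H,\ e(J) \geq 1} n^{v(J)} p^{e(J)} \,.
$$
Note that $\Phi_H \to \infty$ if and only if $b = o(n^{1/m(H)})$.

Bednarska-Bzd\c ega, Hefetz and \L uczak~\cite{BHL} observed that $S(H,n,b) = 0$ once $b$ exceeds a large multiple of $n^{1/m(H)}$. They conjectured that $S(H,n,b)$ has order $\mu_H$ whenever $b$ is below a small multiple of it. They proved this for trees, for cliques other than $K_5$, and for every $H$ in a narrower range of $b$. The conjecture was settled by Nenadov.

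\begin{theorem}[\cite{Nen23}] \label{th:Nenadov}
For every $H$ there are $c, \alpha > 0$ such that $S(H,n,b) \geq \alpha \mu_H$, provided that $n$ is large and $b \leq c n^{1/m(H)}$.
\end{theorem}

More recently, Nenadov~\cite{Nen26} showed that if $\cE \subseteq 2^X$ is an increasing family with $\Pr(X(\rho) \in \cE) \geq 1/2$, then Waiter can force Client's set into $\cE$ whenever $b+1 \leq 1/(128\rho)$. Both results lose a constant factor, so they give neither the asymptotic value of the game nor the asymptotic threshold bias. Our first result shows that the random graph predicts the value asymptotically, for every $H$ and all the way up to the order of the threshold.

\begin{theorem} \label{th:main}
For every $H$ there is a constant $C$ such that, for all $n \geq v(H)$ and $b \geq 1$,
$$
\left(1 - C \Phi_H^{-1/4}\right) \mu_H \leq S(H,n,b) \leq \mu_H \,.
$$
In particular, $S(H,n,b) = (1+o(1)) \mu_H$ whenever $b = o(n^{1/m(H)})$.
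\end{theorem}

When $b = \Theta(n^{1/m(H)})$, the number of copies of $H$ in $G(n,p)$ is no longer concentrated, and with probability bounded away from zero there are none. Nevertheless, Waiter can often still match the expectation, up to rounding. Call $F \subseteq H$ a \emph{densest subgraph} if $e(F)/v(F) = m(H)$. If $H$ is its own only densest subgraph, it is \emph{strictly balanced}; cliques, trees, cycles and complete bipartite graphs are examples.

\begin{theorem} \label{th:window}
Suppose that $H$ has exactly one densest subgraph $F$. Then there is $c > 0$ such that, for all large $n$ and every $b \geq 1$, with $\eps = n^{-c}$,
$$
(1-\eps) \left\lfloor (1-\eps) \mu_F \right\rfloor \frac{\mu_H}{\mu_F} \leq S(H,n,b) \leq (1+\eps) \left\lfloor (1+\eps) \mu_F \right\rfloor \frac{\mu_H}{\mu_F} \,.
$$
If $H$ is strictly balanced, then $\lfloor (1-\eps) \mu_H \rfloor \leq S(H,n,b) \leq \lfloor \mu_H \rfloor$.
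\end{theorem}

Thus, if $H$ is strictly balanced and $\mu_H$ tends to a finite non-integer limit $\lambda$, then the value is exactly $\lfloor \lambda \rfloor$ for large $n$. Theorem~\ref{th:window} also locates the threshold at $\mu_F = 1+o(1)$.

\begin{corollary} \label{cor:threshold}
If $H$ has exactly one densest subgraph $F$, then the largest $b$ for which Waiter can force a copy of $H$ is $(1+o(1)) \aut(F)^{-1/e(F)}\, n^{1/m(H)}$.
\end{corollary}

For $K_k$ this is $(1+o(1)) (k!)^{-1/\binom{k}{2}} n^{2/(k-1)}$, and for the triangle it is $(1+o(1))\, n/\sqrt[3]{6}$. For graphs with several densest subgraphs we do not determine the constant; we comment on this at the end of the paper.

Both theorems are derived from one statement about arbitrary boards. Call $f : 2^X \to \R$ \emph{upper Lipschitz} if adding one element to a set never increases $f$ by more than $1$. Let $K = 10^8$; we have not tried to optimize this constant.

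\begin{theorem} \label{th:Lipschitz}
Let $f : 2^X \to \R$ be upper Lipschitz, let $b \geq 1$ and let $0 < \delta \leq 1$. In the $(b:1)$ game on $X$, Waiter can force Client to claim all elements of some set $W$ with
$$
f(W) \geq \E f\big(X((1-\delta)p)\big) - K \delta^{-2} \,.
$$
\end{theorem}

The error does not depend on $X$ or on $b$, and its order is best possible for every $b$ (Proposition~\ref{prop:optimal}). For properties which hold with probability tending to one, the next corollary replaces the factor $128$ of~\cite{Nen26} with $1+o(1)$.

\begin{corollary} \label{cor:family}
Let $\cE \subseteq 2^X$ be increasing and let $0 < \delta < 1$. If
$$
\Pr\big(X((1-\delta)p) \notin \cE\big) < (\delta/2)^{4K/\delta^2} \,,
$$
then Waiter can force Client's set into $\cE$ in the $(b:1)$ game.
\end{corollary}

For instance, Zhukovskii~\cite{Zhu} proved that, for fixed $\eps > 0$, the random graph of density $(1+\eps)\sqrt{e/n}$ a.a.s.\ contains the square of a Hamilton cycle. By Corollary~\ref{cor:family} and Proposition~\ref{prop:client}, the threshold bias of the corresponding game is $(1+o(1))\sqrt{n/e}$. Its order was found in~\cite{Nen26}.

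The way in which Waiter finds an offer in the proof of Theorem~\ref{th:Lipschitz} follows the scheme of Nenadov~\cite{Nen26}. One groups the elements by their influence, samples from a large group, and discards the sampled elements which interact badly with the others. Three changes remove the constant loss. We work with Lipschitz functions rather than Boolean ones. We show that deleting a random offer changes most influences only by a factor close to $1$. Finally, we add a barrier term to the potential, which keeps the total influence large. Theorem~\ref{th:window} needs one further idea: Waiter processes the board in many short phases, and sets aside the edges which would complete a copy of $F$, to be offered at the very end.

\subsection{Notation and terminology}

We write $q = b+1 = 1/p$, and abbreviate $W \cup \{x\}$ and $W \setminus \{x\}$ to $W+x$ and $W-x$. Logarithms are natural. An element is \emph{free} if it has not been offered yet. All of Waiter's goals are preserved when Client gains elements. We may therefore let Waiter play on a part of the board, leaving the rest free, and stop when he wishes.

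Section~\ref{sec:tools} collects probabilistic tools. In Section~\ref{sec:Lipschitz} we prove Theorem~\ref{th:Lipschitz} and Corollary~\ref{cor:family}, and discuss their optimality. In Section~\ref{sec:criteria} we derive winning criteria for uniform set systems. These are applied in Section~\ref{sec:graphs} to prove Theorems~\ref{th:main} and~\ref{th:window}.

\section{Probabilistic tools} \label{sec:tools}

The first lemma says that the expectation of a bounded function is rarely affected by deleting about $q$ random elements of a large set. The entropy estimate at the start of its proof is the one behind Chang's inequality, as in~\cite{IMR}.

\begin{lemma} \label{lem:stable}
Let $q \geq 2$, $0 < \rho \leq 1/q$ and $0 < \eta \leq 1/10$. Let $g : 2^X \to [0,1]$, put $\phi(R) = \E g(X(\rho) \setminus R)$, and suppose that $\phi(\emptyset) \geq d > 0$. Let $P \subseteq X$ satisfy $|P| \geq 10^4 q \eta^{-2} \log(2/d)$, and let $R$ be a uniformly random $r$-subset of $P$, where $r \leq 2q$. Then
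$$
\Pr\big(|\phi(R) - \phi(\emptyset)| > \eta \phi(\emptyset)\big) \leq (\eta + 1/q)/30 \,.
$$
\end{lemma}

\begin{proof}
Let $u(U) = \phi(U)/\phi(\emptyset)$, $\Lambda = \log(2/d)$ and $\psi(z) = z^2/(z+1/q)$. The function $\psi$ is increasing on $[0,\infty)$ and satisfies $\psi(3z) \leq 9\psi(z)$. We first show that
\begin{equation} \label{eq:entropy}
\sum_{y \in X \setminus U} \psi\big(|u(U+y) - u(U)|\big) \leq 18 \Lambda \quad \text{whenever } |u(U) - 1| \leq \eta \,.
\end{equation}
Let $\pi$ be the probability measure with density $g/\phi(U)$ with respect to the law of $X(\rho) \setminus U$. Let $a_y$ be the $\pi$-probability of the sets which contain $y$. The density is at most $2/d$, so the relative entropy of $\pi$ is at most $\Lambda$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. Hence $\sum_{y \notin U} D(a_y) \leq \Lambda$, where
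$$
D(a) = a \log\frac{a}{\rho} + (1-a) \log\frac{1-a}{1-\rho} = \int_a^{\rho} \frac{s-a}{s(1-s)}\, ds \geq \frac{(a-\rho)^2}{2\max\{a,\rho\}} \geq \frac{\psi(|a-\rho|)}{2} \,.
$$
Moreover, $u(U+y) = u(U)(1-a_y)/(1-\rho)$, and so $|u(U+y) - u(U)| \leq 3|a_y - \rho|$. This proves~\eqref{eq:entropy}.

Expose the elements $y_1, \ldots, y_r$ of $R$ in random order and let $u_i = u(\{y_1, \ldots, y_i\})$. Put $V_i = \min\{|u_i - u_{i-1}|, \eta\}$ if $|u_j - 1| \leq \eta$ for all $j < i$, and $V_i = 0$ otherwise. If $|u_r - 1| > \eta$, then $\sum_i V_i \geq \eta$.

Let $\E_i$ denote expectation conditioned on $y_1, \ldots, y_{i-1}$. There are at least $|P|/2$ choices for $y_i$, so~\eqref{eq:entropy} gives
$$
\E_i \psi(V_i) \leq \frac{36\Lambda}{|P|} \leq \frac{\eta^2}{250 q} \,.
$$
For $0 \leq z \leq \eta$ we have
$$
z \leq \frac{\eta}{8q} + \frac{16}{\eta}\, \psi(z) \qquad \text{and} \qquad z^2 \leq (\eta + 1/q)\, \psi(z) \,,
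$$
where the first inequality holds because $z > \eta/(8q)$ implies $z + 1/q \leq 16z/\eta$. It follows that $\sum_i \E_i V_i \leq \eta/2$ always holds. It also follows that $\sum_i (V_i - \E_i V_i)$, a sum of martingale differences, has variance at most $(\eta + 1/q)\eta^2/125$. By Chebyshev's inequality,
$$
\Pr\Big(\sum_i V_i \geq \eta\Big) \leq \frac{4(\eta + 1/q)}{125} \leq \frac{\eta + 1/q}{30} \,. \qedhere
$$
\end{proof}

Next, for an increasing family $\cE \subseteq 2^X$ with $\emptyset \notin \cE$, define
$$
\tau_{\cE}(W) = \min\{|D| : W \setminus D \notin \cE\} \,.
$$
This function is increasing and upper Lipschitz, and it is positive exactly on $\cE$.

\begin{lemma} \label{lem:thin}
For $0 < \gamma < 1$ we have $\Pr\big(X((1-\gamma)\rho) \notin \cE\big) \geq \E\, \gamma^{\tau_{\cE}(X(\rho))}$.
\end{lemma}

\begin{proof}
Obtain $X((1-\gamma)\rho)$ by deleting each element of $W = X(\rho)$ independently with probability $\gamma$. A given set $D \subseteq W$ of size $\tau_{\cE}(W)$ with $W \setminus D \notin \cE$ is deleted entirely with probability $\gamma^{|D|}$.
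\end{proof}

We will also need Janson's inequality.

\begin{theorem}[Theorem 2.14 in~\cite{JLR}] \label{th:Janson}
Let $Z$ count the members of a family $\cG \subseteq 2^X$ which lie in $X(\rho)$. Let $\bar\Delta$ be the sum of $\rho^{|A \cup A'|}$ over all ordered pairs $A, A' \in \cG$ with $A \cap A' \neq \emptyset$. Then $\Pr(Z \leq \E Z - t) \leq \exp(-t^2/(2\bar\Delta))$ for $0 \leq t \leq \E Z$.
\end{theorem}

\section{Lipschitz Function Theorem} \label{sec:Lipschitz}

The heart of the proof of Theorem~\ref{th:Lipschitz} is the following lemma. It provides an offer after which the expectation of $f$ does not drop, whatever Client chooses.

\begin{lemma} \label{lem:round}
Let $f : 2^X \to \R$ be increasing and upper Lipschitz, let $0 < \delta < 1$ and $\rho = (1-\delta)/q$, and let $W = X(\rho)$. Put $I(x) = \E[f(W+x) - f(W-x)]$. If $\sum_{x \in X} I(x) \geq K q \delta^{-3}$, then there is a set $Y \subseteq X$ of size $q$ such that
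$$
\E f((W \setminus Y) + x) \geq \E f(W) \quad \text{for every } x \in Y \,.
$$
\end{lemma}

\begin{proof}
Let $\eta = \delta/10$ and $d_j = (1+\eta)^{-j}$. For $j \geq 1$ let $P_j = \{x : d_j < I(x) \leq d_{j-1}\}$. These sets cover all $x$ with $I(x) > 0$. If $|P_j| < 2 \cdot 10^4 q \eta^{-2} \log(2/d_j)$ held for every $j$, then we would have
$$
\sum_x I(x) \leq 2 \cdot 10^4 q \eta^{-2} \sum_{j \geq 1} (1+\eta)^{1-j} (1 + j\eta) \leq 6 \cdot 10^4 q \eta^{-3} < K q \delta^{-3} \,.
$$
So fix $P = P_j$ and $d = d_j$ with $|P| \geq 2 \cdot 10^4 q \eta^{-2} \log(2/d)$.

Let $g_x(U) = f(U+x) - f(U-x) \in [0,1]$. Put $h(R) = \E f(W \setminus R)$ and $I(x \mid R) = \E g_x(W \setminus R)$. For $x \notin R$ we have
\begin{equation} \label{eq:identities}
h(R) = h(R+x) + \rho I(x \mid R) \,, \qquad \E f((W \setminus R) + x) = h(R+x) + I(x \mid R) \,.
\end{equation}
Moreover, $I(x \mid R)$ is the expectation of $g_x(W) \geq 0$ conditioned on $W \cap R = \emptyset$. Thus, for $|R| \leq 1.1 q$,
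\begin{equation} \label{eq:crude}
I(x \mid R) \leq (1 - 1/q)^{-1.1q} I(x) \leq 5 I(x) \,.
\end{equation}

Call a pair $(x,R)$ \emph{bad} if $|I(x \mid R) - I(x)| > \eta I(x)$. Let $s = \lfloor \eta q \rfloor$ and $\ell = q+s$. Choose distinct $y_1, \ldots, y_\ell \in P$ uniformly at random and let $Z = \{y_1, \ldots, y_\ell\}$. Consider the $2\ell$ pairs
$$
(y_i, \{y_1, \ldots, y_{i-1}\}) \quad \text{and} \quad (y_i, Z - y_i) \,, \qquad 1 \leq i \leq \ell \,.
$$
Given $y_i$, the second entry of each pair is a uniformly random subset of $P - y_i$ of a prescribed size. By Lemma~\ref{lem:stable}, the expected number of bad pairs is at most $2\ell(\eta + 1/q)/30 < s+1$. Fix a choice with at most $s$ bad pairs.

Every $x \in P$ satisfies $d < I(x) \leq (1+\eta)d$. Hence, by~\eqref{eq:identities} and~\eqref{eq:crude},
\begin{align*}
h(\emptyset) - h(Z) &= \rho \sum_{i=1}^{\ell} I(y_i \mid \{y_1, \ldots, y_{i-1}\}) \leq \rho \big((1+\eta)\ell + 5s\big)(1+\eta) d \\
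&\leq (1 - 10\eta)\big((1+\eta)^2 + 5\eta\big)(1+\eta) d \leq (1 - 10\eta)(1 + 9\eta) d \leq (1-\eta) d \,.
\end{align*}
Let $Y$ consist of $q$ elements $x \in Z$ for which $(x, Z-x)$ is not bad. For $x \in Y$, monotonicity and~\eqref{eq:identities} give
$$
\E f((W \setminus Y) + x) \geq \E f((W \setminus Z) + x) = h(Z) + I(x \mid Z-x) \geq h(Z) + (1-\eta) d \geq h(\emptyset) \,. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Lipschitz}]
The function $W \mapsto \max_{U \subseteq W} f(U)$ is increasing, upper Lipschitz and at least $f$. So we may assume that $f$ is increasing. Define
$$
\Psi(f) = \max_{0 \leq \rho < 1/q} \left( \E f(X(\rho)) - \frac{K}{(1-q\rho)^2} \right) .
$$
The maximum exists, since the expression tends to $-\infty$ as $\rho \to 1/q$. It suffices to show that Waiter can force the value of $f$ on Client's set to be at least $\Psi(f)$. We use induction on $|X|$.

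If the maximum is attained at $\rho = 0$, as it is for $X = \emptyset$, then $\Psi(f) \leq f(\emptyset)$ and there is nothing to prove. Otherwise it is attained at some $\rho = (1-\delta')/q$ with $0 < \delta' < 1$, and the derivative vanishes there. The derivative of $\E f(X(\rho))$ is $\sum_x I(x)$, so
$$
\sum_x I(x) = 2Kq (\delta')^{-3} \,.
$$
Waiter offers the set $Y$ given by Lemma~\ref{lem:round}. Suppose that Client takes $x$. The function $f'(U) = f(U+x)$ on subsets of $X \setminus Y$ is increasing and upper Lipschitz, and evaluating at the same $\rho$ shows that $\Psi(f') \geq \Psi(f)$. Waiter now applies the induction hypothesis to $f'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:family}]
Suppose that Waiter cannot force Client's set into $\cE$. Then $\emptyset \notin \cE$, and he cannot force $\tau_{\cE} > 0$. Let $\rho = (1-\delta/2)p$. Theorem~\ref{th:Lipschitz} gives $\E \tau_{\cE}(X(\rho)) \leq 4K\delta^{-2}$. Since $(1-\delta)p \leq (1-\delta/2)\rho$, Lemma~\ref{lem:thin} and Jensen's inequality yield
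$$
\Pr\big(X((1-\delta)p) \notin \cE\big) \geq \E (\delta/2)^{\tau_{\cE}(X(\rho))} \geq (\delta/2)^{4K/\delta^2} \,,
$$
a contradiction.
\end{proof}

We end this section by showing that the term $\delta^{-2}$ in Theorem~\ref{th:Lipschitz} cannot be improved. The same example shows that the probability in Corollary~\ref{cor:family} has to be exponentially small in $1/\delta$. Client uses the greedy rule of Fagin and Williams~\cite{FW} for the carpool problem. The linear bound on its imbalance is known (see~\cite{Ajtai}); we include the short proof.

\begin{proposition} \label{prop:optimal}
There is $c > 0$ such that the following holds for all $b \geq 1$ and $0 < \delta \leq c$. There are a board $X$ and an increasing upper Lipschitz function $f \geq 0$ such that Client can keep $f$ equal to $0$ on his set, although $W = X((1-\delta)p)$ satisfies
$$
\E f(W) \geq c\delta^{-2} \qquad \text{and} \qquad \Pr(f(W) = 0) \leq \exp(-c/\delta) \,.
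$$
\end{proposition}

\begin{proof}
Let $\ell = \lfloor 1/\delta \rfloor$ and let $X$ consist of disjoint blocks $B_1, \ldots, B_\ell$, each of size $q\ell^2$. Put
$$
f(U) = \sum_{i=1}^{\ell} \max\{0, |U \cap B_i| - \ell^2 - \ell\} \,.
$$
The independent binomial variables $|W \cap B_i|$ have mean at least $\ell^2 - \ell$ and variance at least $\ell^2/4$. By the Berry--Esseen theorem, each of them exceeds $\ell^2 + 2\ell$ with probability at least an absolute positive constant, provided that $\ell$ is large. This gives both inequalities.

During the game, let $s_i$ be the number of Client's elements in $B_i$ minus $p$ times the number of elements of $B_i$ offered so far. Client always takes an offered element from a block with the smallest $s_i$. We claim that $s(J) := \sum_{i \in J} s_i \leq |J|(\ell - |J|)$ holds at all times, for every $J \subseteq \{1, \ldots, \ell\}$.

A round increases $s(J)$ by at most $1$. It does so only if Client chooses from some $B_i$ with $i \in J$, while an element of some $B_j$ with $j \notin J$ is on offer. In that case, before the round, $s_i \leq s_j$ and thus
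$$
2 s(J) \leq s(J-i) + s(J+j) \leq 2|J|(\ell - |J|) - 2 \,.
$$
The claim follows by induction. In particular, Client ends with fewer than $\ell^2 + \ell$ elements in each block.
\end{proof}

\section{Winning criteria} \label{sec:criteria}

We start with Client's side, a standard application of the potential method (see~\cite{TTT, BHL}).

\begin{proposition} \label{prop:client}
Let $w : 2^X \to [0,\infty)$. Client can ensure that the sum of $w(A)$ over all subsets $A$ of his final set is at most $\sum_{A \subseteq X} w(A) p^{|A|}$.
\end{proposition}

\begin{proof}
When Client's current set is $U$, consider the sum of $w(A) p^{|A \setminus U|}$ over all sets $A$ which contain no element of Waiter. For any offer, the average of each term over Client's $q$ options is at most its current value. So Client can keep the sum from increasing.
\end{proof}

The number of winning sets is far from being a Lipschitz function, but it becomes one after we subtract a penalty for overlapping pairs. Control of such pairs is also central in~\cite{Beck02, Nen23}. For a family $\cG$ of subsets of $X$, with repetitions allowed, let
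$$
\deg(x,W) = |\{A \in \cG : x \in A \subseteq W\}| \qquad \text{and} \qquad Q(W) = \sum_{x \in X} \deg(x,W)^2 \,.
$$
Note that
\begin{equation} \label{eq:EQ}
\E Q(X(\rho)) = \sum_{A, A' \in \cG} |A \cap A'|\, \rho^{|A \cup A'|} \,.
\end{equation}

\begin{lemma} \label{lem:penalty}
Suppose that $N : 2^X \to \R$ satisfies $N(W+x) \leq N(W) + \deg(x, W+x)$ whenever $x \notin W$. Then $4\lambda(N - \lambda Q)$ is upper Lipschitz for every $\lambda > 0$.
\end{lemma}

\begin{proof}
Let $x \notin W$ and $t = \deg(x, W+x)$. Adding $x$ increases $N$ by at most $t$ and $Q$ by at least $t^2$, and $4\lambda(t - \lambda t^2) \leq 1$.
\end{proof}

For the rest of this section, $\cF$ is a non-empty family of $k$-element subsets of $X$, and
$$
\mu = |\cF| p^k \,, \qquad \Delta = \sum_{A \neq A',\ A \cap A' \neq \emptyset} p^{|A \cup A'|} \,,
$$
where the sum is over ordered pairs of members of $\cF$. Our first criterion for Waiter is meant for large $\mu$.

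\begin{theorem} \label{th:large}
If $0 < \delta \leq 1$ and $\mu + \Delta \leq \delta^4 \mu^2$, then the value of the $(b:1)$ game $(X, \cF)$ is at least $(1 - (2k+K)\delta)\mu$.
\end{theorem}

\begin{proof}
Let $\cG = \cF$, let $N(W)$ count the winning sets in $W$, and let $\lambda = 1/(\delta^3 \mu)$. At density $(1-\delta)p$ we have $\E N \geq (1 - k\delta)\mu$ and, by~\eqref{eq:EQ}, $\lambda \E Q \leq \lambda k(\mu + \Delta) \leq k\delta\mu$. By Lemma~\ref{lem:penalty} and Theorem~\ref{th:Lipschitz}, Waiter can force Client to claim a set $W$ with
$$
N(W) \geq \E N - \lambda \E Q - \frac{K}{4\lambda\delta^2} \geq (1 - (2k+K)\delta)\mu \,. \qedhere
$$
\end{proof}

The second criterion applies even when $\mu$ is only slightly larger than $1$. It allows Waiter to enforce a very likely property $\cE$ at the same time.

\begin{theorem} \label{th:small}
For every $k$ there are $C, \delta_0 > 0$ such that the following holds for $0 < \delta \leq \delta_0$. Suppose that $\mu \geq 1$ and $p\mu + \Delta \leq \delta^5$. Let $\cE \subseteq 2^X$ be an increasing family with
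$$
\Pr\big(X((1-2\delta)p) \notin \cE\big) \leq \exp(-\mu\delta^{-4}) \,.
$$
Then Waiter can force Client's set to lie in $\cE$ and to contain at least $\lfloor (1 - C\delta)\mu \rfloor$ members of $\cF$.
\end{theorem}

\begin{proof}
Implicit constants depend only on $k$. Let $\rho = (1-\delta)p$; the expectation and variance of a function on $2^X$ refer to its value at $X(\rho)$.

Let $T = \lceil 1/\delta \rceil$. Given a partition of $X$ into $B_1, \ldots, B_T$, call $A \in \cF$ \emph{good} if the last part which meets $A$ contains only one element of $A$. This element is the \emph{tip} of $A$, and the other $k-1$ elements form its \emph{stem}. In a uniformly random partition, a given set fails to be good with probability at most $k^2/T$. So we may fix a partition with at least $(1 - k^2\delta)|\cF|$ good sets.

Let $N_0(W)$ be the number of good sets whose stems lie in $W$, and let $N_1(W)$ be the number of distinct tips of these sets. Define $Q$ with respect to the family $\cG$ of stems, taking one for each good set. We have
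\begin{equation} \label{eq:moments}
\mu - O(\delta\mu) \leq p\, \E N_0 \leq \mu \,, \qquad p\, \E(N_0 - N_1) \leq \delta^5 \,, \qquad p^2 \operatorname{Var} N_0 \leq p^2\, \E Q \leq k\delta^5 \,.
\end{equation}
The first estimate is clear. For the second, $N_0(W) - N_1(W)$ is at most the number of pairs of distinct good sets $A, A'$ which share their tip and have both stems in $W$. Such stems cover $|A \cup A'| - 1$ elements, so $p\, \E(N_0 - N_1) \leq \Delta$. For the third, only pairs of intersecting stems contribute to the variance, which is therefore at most the sum in~\eqref{eq:EQ}. The stems of $A \neq A'$ cover at least $|A \cup A'| - 2$ elements, so this sum is at most $k(\mu/p + \Delta/p^2)$.

Let $N = \min\{N_1, \mu/p\}$. Since $\E N_0 \leq \mu/p$, we have
$$
N \geq \E N_0 - |N_0 - \E N_0| - (N_0 - N_1) \,.
$$
Hence $p\, \E N \geq \mu - O(\delta\mu)$, by~\eqref{eq:moments} and since $\mu \geq 1$. Put
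$$
f_1 = 4\delta^{-4} \left( pN - \delta^{-4} p^2 Q - \mu \right) .
$$
Then $f_1 \leq 0$ and $\E f_1 \geq -O(\mu\delta^{-3})$. Moreover, $f_1$ is upper Lipschitz by Lemma~\ref{lem:penalty} with $\lambda = p\delta^{-4}$.

Next, let $t = \mu\delta^{-7/2}$ and $f_2 = \min\{\tau_{\cE} - t, 0\}$; if $\emptyset \in \cE$, put $f_2 = 0$. Since $(1-\delta)\rho \geq (1-2\delta)p$, Lemma~\ref{lem:thin} gives
$$
\Pr\big(\tau_{\cE}(X(\rho)) \leq t\big) \leq \delta^{-t} \exp(-\mu\delta^{-4}) \leq 1/t
$$
for small $\delta_0$. Thus $\E f_2 \geq -1$. The function $f = (f_1 + f_2)/2$ is therefore upper Lipschitz, and $\E f \geq -O(\mu\delta^{-3})$.

Waiter plays in two stages. He maintains a set $W$ of Client's elements and a \emph{reserve} $R$ of free elements, both initially empty. For $0 \leq i \leq T$ let $Y_i = X(\rho) \cap (B_{i+1} \cup \dots \cup B_T)$.

\medskip

\noindent \textbf{Stage I:} This stage has $T$ phases. At the start of Phase $i$, Waiter adds to $R$, one by one, the tips in $B_i$ of the good sets whose stems lie in $W$, except that he never lets $|R|$ exceed $q\lfloor \mu \rfloor$. Let $R_i$ be the set of elements added. He then plays on $B_i \setminus R_i$, applying Theorem~\ref{th:Lipschitz} to the upper Lipschitz function $U \mapsto \E f(W \cup U \cup Y_i)$. He adds the resulting set $U$ of Client's elements to $W$.

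\medskip

\noindent \textbf{Stage II:} Waiter offers the elements of $R$, in $\lfloor |R|/q \rfloor$ arbitrary groups of size $q$.

\medskip

Let $h_i$ be the value of $\E f(W \cup Y_i)$ at the end of Phase $i$, and let $h_0 = \E f$. Deleting $R_i$ from $Y_{i-1}$ removes at most $p|R_i|$ elements on average, and each of them costs at most $1$. Therefore $h_i \geq h_{i-1} - p|R_i| - K\delta^{-2}$. At the end of Stage I we thus have
$$
f(W) = h_T \geq \E f - \mu - KT\delta^{-2} \geq -O(\mu\delta^{-3}) \,.
$$
Both $f_1$ and $f_2$ are non-positive, so each of them is at least $-O(\mu\delta^{-3})$ at $W$. For small $\delta_0$ this gives $f_2(W) > -t$, and so $W \in \cE$. It also gives $pN_1(W) \geq (1 - C\delta)\mu$ for some $C = C(k)$.

The stem of a good set with its tip in $B_i$ lies in $B_1 \cup \dots \cup B_{i-1}$. Hence every tip counted by $N_1(W)$ was put into the reserve, unless the reserve was full. So $|R| \geq \min\{N_1(W), q\lfloor \mu \rfloor\}$, and Stage II lasts at least $\lfloor (1 - C\delta)\mu \rfloor$ rounds. In each of these rounds Client completes a new winning set.
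\end{proof}

\section{Fixed graph games} \label{sec::graphs}\label{sec:graphs}

In this section $X = E(K_n)$, $v = v(H)$ and $k = e(H)$, and implicit constants depend only on $H$. For a graph $J$ write $\Theta_J = n^{v(J)} p^{e(J)}$, and note that $\mu_H$ has order $\Theta_H$. There are $O(n^{2v - v(J)})$ pairs of copies of $H$ whose intersection is isomorphic to $J$. Hence the parameter $\Delta$ of the $H$-game satisfies
\begin{equation} \label{eq:Delta}
\Delta = O\Big( \sum_{J \subsetneq H,\ e(J) \geq 1} \mu_H^2 / \Theta_J \Big) \,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The upper bound is a special case of Proposition~\ref{prop:client}. By~\eqref{eq:Delta}, there is a constant $C'$ such that $\delta = C' \Phi_H^{-1/4}$ satisfies $\mu_H + \Delta \leq \delta^4 \mu_H^2$. If $\delta \leq 1$, then the lower bound with $C = (2k+K)C'$ follows from Theorem~\ref{th:large}. If $\delta > 1$, it is trivial.
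\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:window}]
If $\mu_F < 1$, then Client can avoid $F$ by Proposition~\ref{prop:client}. In that case $S(H,n,b) = 0$ and all the bounds hold. So assume that $\mu_F \geq 1$, which implies $p \geq n^{-1/m(H)}$.

Let $\gamma$ be the minimum of $v(J) - e(J)/m(H)$ over all subgraphs $J \neq F$ of $H$ with $v(J) \geq 1$. Since $F$ is the only densest subgraph, $\gamma > 0$. The lower bound on $p$ gives
\begin{equation} \label{eq:gamma}
\Theta_J \geq n^{\gamma} \ \text{ for every such } J \,, \qquad \Theta_J/\Theta_F \geq n^{\gamma} \ \text{ if } F \subsetneq J \subseteq H \,.
\end{equation}

Every copy of $H$ contains exactly one copy of $F$. Given a copy $F'$ of $F$ in $K_n$, call a set $E(H') \setminus E(F')$, where $H' \supseteq F'$ is a copy of $H$, an \emph{extension} of $F'$. By symmetry, the expected number of extensions of $F'$ in $X(p)$ is $\nu = \mu_H/\mu_F$.

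Let $U$ be a union of $j \geq 1$ extensions of $F'$. We claim that
\begin{equation} \label{eq:overlap}
\sum_{A \cap U \neq \emptyset} p^{|A \setminus U|} = O(j^v n^{-\gamma} \nu) \,,
\end{equation}
where $A$ ranges over the extensions of $F'$. Indeed, the copy $H'$ corresponding to such an $A$ meets the graph $F' \cup U$ in a copy of some $J$ with $F \subsetneq J \subseteq H$. Given $J$, there are $O(j^v n^{v - v(J)})$ choices for $H'$, and $|A \setminus U| = k - e(J)$. These terms contribute $O(j^v \Theta_H/\Theta_J)$, so~\eqref{eq:overlap} follows from~\eqref{eq:gamma}.

\medskip

\noindent \textbf{The lower bounds.} Let $a = \min\{\gamma, 1/e(F)\}/10$. If $\mu_F \geq n^a$, then $\Phi_H \geq n^a$ by~\eqref{eq:gamma}, and Theorem~\ref{th:main} gives both lower bounds for any $c < a/4$.

Suppose then that $1 \leq \mu_F < n^a$. We apply Theorem~\ref{th:small} to the $F$-game with $\delta = n^{-a}$. Since $\mu_F < n$ and $v(F) \geq 2$, we have $p = O(n^{-1/e(F)})$. By~\eqref{eq:gamma}, and by~\eqref{eq:Delta} applied to $F$, the parameters of the $F$-game satisfy
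$$
p\mu_F + \Delta = O\big(n^{a - 1/e(F)} + n^{2a - \gamma}\big) = O(n^{-8a}) \,,
$$
which is at most $\delta^5$ for large $n$. If $F = H$, we take $\cE = 2^X$ and are done.

Otherwise, let $\cE$ consist of the sets $W$ which contain at least $(1 - 3k\delta)\nu$ extensions of every copy of $F$ in $K_n$. For a fixed copy, the expected number of extensions in $X((1-2\delta)p)$ is at least $(1 - 2k\delta)\nu$. By~\eqref{eq:overlap} with $j=1$, the corresponding $\bar\Delta$ is $O(\nu^2 n^{-\gamma})$. Theorem~\ref{th:Janson} and a union bound give
$$
\Pr\big(X((1-2\delta)p) \notin \cE\big) \leq n^v \exp\big(-\Omega(\delta^2 n^{\gamma})\big) \leq \exp(-n^{5a}) \leq \exp(-\mu_F \delta^{-4}) \,.
$$
So Waiter can force $\lfloor (1 - O(\delta))\mu_F \rfloor$ copies of $F$, each of which lies in at least $(1 - 3k\delta)\nu$ copies of $H$ in Client's graph. This proves the lower bound.

\medskip

\noindent \textbf{The upper bounds.} If $F = H$, then $S(H,n,b) \leq \lfloor \mu_H \rfloor$ by Proposition~\ref{prop:client}. Otherwise Client uses a high moment of the number of extensions, which we estimate in the manner of~\cite{JOR}.

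Let $w_{F'}(W)$ be the number of extensions of $F'$ in $W$, divided by $\nu$, and let $r = \lfloor n^{\gamma/(v+2)} \rfloor$. Expand $w_{F'}^r$ as a sum over $r$-tuples of extensions, and sum over one extension at a time. By~\eqref{eq:overlap},
$$
\E\, w_{F'}(X(p))^r \leq \big(1 + O(r^v n^{-\gamma})\big)^r \leq 2 \,.
$$
Consider the function
$$
g(W) = \sum_{F' :\ E(F') \subseteq W} \left( 1 + \frac{w_{F'}(W)^r}{n} \right) .
$$
It is a non-negative linear combination of indicators of events $A \subseteq W$. Extensions of $F'$ are disjoint from $E(F')$, so $\E g(X(p)) \leq (1 + 2/n)\mu_F$. By Proposition~\ref{prop:client}, Client can ensure that his final set $W$ satisfies $g(W) \leq (1 + 2/n)\mu_F$. Then $W$ contains at most $\lfloor (1 + 2/n)\mu_F \rfloor$ copies $F'$ of $F$, and each of them has
$$
w_{F'}(W) \leq (3n\mu_F)^{1/r} = 1 + O\left(\frac{\log n}{r}\right) .
$$
This proves the upper bound for any $c < \min\{1, \gamma/(v+2)\}$.
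\end{proof}

Corollary~\ref{cor:threshold} follows, since $S(H,n,b) = 0$ if $\mu_F < 1$, and $S(H,n,b) > 0$ if $(1-\eps)\mu_F \geq 1$.

The criteria of Section~\ref{sec:criteria} are not specific to graphs. For example, let $k \geq 3$ and consider the $k$-term arithmetic progressions in $\{1, \ldots, n\}$. Here $\mu = (1+o(1))\, n^2 p^k/(2k-2)$ and $\Delta = O(n^3 p^{2k-1} + n^2 p^{k+1})$, so $p\mu + \Delta \to 0$ when $\mu$ is bounded. By Theorem~\ref{th:small} and Proposition~\ref{prop:client}, the threshold bias is $(1+o(1))(n^2/(2k-2))^{1/k}$.

We close with what remains open. First, we do not determine the value for $b = \Theta(n^{1/m(H)})$ when $H$ has several densest subgraphs. In that case the threshold need not be the point at which the smallest expected subgraph count reaches $1$. Indeed, let $H$ consist of two disjoint triangles and let $\mu_{K_3} \to 3/2$. Then every subgraph of $H$ has expected count larger than $1$, and yet Client can avoid building two triangles. Second, we do not expect the exponent $1/4$ in Theorem~\ref{th:main} to be optimal; the rounding in Theorem~\ref{th:window} shows that in general it cannot exceed $1$. Finally, our method does not settle the conjecture of Nenadov~\cite{Nen26} that the threshold bias of every increasing family is, up to a constant factor, the reciprocal of its expectation threshold.

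\end{document}
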